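\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem*{chen}{Chen's Finite Type Conjectures}
\newtheorem*{maeta}{Maeta's Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Finite type surfaces of constant curvature]{Surfaces of constant negative curvature are never of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no open piece of the hyperbolic plane can be isometrically immersed into a finite dimensional Euclidean space by a finite sum of eigenmaps of the Laplacian. The case of one eigenvalue is due to Calabi and Bryant. We also prove Maeta's conjecture for surfaces of constant curvature, for every order and in every codimension.
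\end{abstract}

\maketitle

\section{Introduction}

Submanifolds of finite type were introduced by Chen in the late 1970s (see \cite{C1}, \cite{C3}). An isometric immersion $x:M\to\R^N$ is of finite type if
\begin{equation}\label{type}
x=c+x_1+\cdots+x_m,\qquad \Delta x_i=-\lambda_i x_i,
\end{equation}
where $c$ is a constant vector, the $\lambda_i$ are real numbers and $\Delta=\operatorname{div}\nabla$. The least possible $m$ is called the type. By Takahashi's theorem \cite{T}, the submanifolds of type one are the minimal submanifolds of $\R^N$ and of its hyperspheres.

For surfaces of constant Gauss curvature $K$, the case $m=1$ is understood. When $\lambda_1=0$, the work of Calabi \cite{Ca} excludes $K<0$ (see \cite{IL}). When $\lambda_1\neq0$, Bryant \cite{B} classified the surfaces in 1985 and proved that $K<0$ is impossible, even locally. For $m=2$, Miyata \cite{Mi} studied mass-symmetric surfaces of constant curvature in spheres. For arbitrary $m$, Chen and Dillen \cite{CD} classified the compact finite type surfaces of constant curvature in $\mathbb S^3$. As far as we know, the following question has remained open.

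\begin{problem}
Does some open piece of the hyperbolic plane admit an isometric immersion of finite type into a Euclidean space?
\end{problem}

The answer is negative. An immersion of the form \eqref{type} is annihilated by $\Delta\prod_i(\Delta+\lambda_i)$, and we allow any polynomial in $\Delta$.

\begin{theorem}\label{main}
Let $M^2$ be a surface of constant negative curvature, not necessarily complete, and let $P$ be a nonzero real polynomial. Then there is no isometric immersion $x:M^2\to\R^N$ with $P(\Delta)x=0$. In particular, $M^2$ has no isometric immersion of finite type.
\end{theorem}

Thus every Nash embedding of a closed hyperbolic surface involves infinitely many eigenvalues. The target must be finite dimensional and positive definite. Indeed, $z\mapsto(2z^j/\sqrt j)_{j\ge1}$ is a harmonic isometric immersion of the Poincar\'e disc into $\ell^2$, and the hyperboloid in Minkowski space satisfies $\Delta x=2x$.

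Theorem \ref{main} bears on conjectures of Chen (\cite{C2}, \cite{C3}) and of Maeta \cite{Ma}.

\begin{chen}
Apart from minimal surfaces, the only finite type surfaces in $\R^3$ are pieces of spheres and circular cylinders, and the only ones in $\mathbb S^3$ are pieces of spheres and products of two circles.
\end{chen}

\begin{maeta}
A Euclidean submanifold which is $k$-harmonic, that is, satisfies $\Delta^kx=0$, is minimal.
\end{maeta}

Theorem \ref{main} confirms Chen's two conjectures for surfaces of constant negative curvature. We do not settle them in general. Maeta proved his conjecture for curves \cite{Ma}. For $k=2$ it is Chen's biharmonic conjecture, which Wang \cite{W} recently proved for surfaces. Counterexamples to Maeta's conjecture in its general form are given by Fu-Luo-Yang \cite{FLY}. For surfaces of constant curvature it holds for all $k$.

\begin{theorem}\label{poly}
For all $k$ and $N$, a connected $k$-harmonic surface of constant curvature in $\R^N$ is an open part of a plane.
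\end{theorem}

Bryant's proof computes the inner products of the derivatives of $x$. With several eigenvalues the equations no longer determine these inner products, and we study singularities instead. We treat $z$ and $\bar z$ as independent variables, as in \cite{Ca}, \cite{V} and \cite{W}. Then $x$ is determined by a vector valued holomorphic function of one variable. Any two singular points of this function satisfy an orthogonality relation, and in finite dimension this leaves room for only countably many of them. So a local immersion continues to the ideal boundary, where it cannot be isometric. The argument does not treat hyperbolic spaces of dimension three or more.

Section 2 sets up the complexified equations. Section 3 contains the continuation result. Theorems \ref{main} and \ref{poly} are proved in Sections 4 and 5.

\section{Preliminaries}

Let $x:M^2\to\R^N$ be an isometric immersion of a surface of constant curvature $K$, and suppose that $P(\Delta)x=0$, where $P$ is real and monic of degree $k\ge1$. After scaling, $K\in\{-1,0,1\}$. Near any given point there is a complex coordinate $z$, vanishing at that point, in which
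\[
g=4q(z,\bar z)\,|dz|^2,\qquad \Delta=q^{-1}\partial_z\partial_{\bar z},\qquad q(z,w)=\frac1{(1+Kzw)^2}.
\]
The operator $P(\Delta)$ is elliptic with analytic coefficients, so $x$ is real analytic. Put
\[
U_j=\Delta^jx,\qquad U=(U_0,\dots,U_{k-1}).
\]
Replacing $\bar z$ by an independent variable $w$, we regard these maps as holomorphic germs at $(0,0)\in\C^2$. They satisfy $U(z,w)=\overline{U(\bar w,\bar z)}$ and
\begin{equation}\label{system}
U_{zw}=q\,AU,
\end{equation}
where $A$ is the real companion matrix of $P$. Thus $(AU)_j=U_{j+1}$ for $j\le k-2$. A dot will denote the complex bilinear extension of the Euclidean inner product. Since $x$ is isometric,
\begin{equation}\label{iso}
x_z\cdot x_w=2q,\qquad x_z\cdot x_z=x_w\cdot x_w=0.
\end{equation}

We write $[0,a]$ for the segment from $0$ to $a\in\C$. All integrals are taken along segments, and star-shaped always means star-shaped about $0$. We need two classical facts. The first is Wendroff's inequality.

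\begin{lemma}[\cite{BB}]\label{wendroff}
Let $V$ be holomorphic near $Q=[0,z_0]\times[0,w_0]$, with values in a finite dimensional normed space. Suppose that $\|V_{zw}\|\le\beta\|V\|$ on $Q$ for a continuous function $\beta\ge0$, and that $\|V\|\le B$ on the sides $z=0$ and $w=0$. Then
\[
\|V(z_0,w_0)\|\le3B\exp\iint_Q\beta\,|dz|\,|dw|.
\]
\end{lemma}

\begin{proof}
Put $v(s,t)=\|V(sz_0,tw_0)\|$ and $\tilde\beta(s,t)=|z_0w_0|\,\beta(sz_0,tw_0)$. Then $v\le G$, where $G(s,t)=3B+\int_0^s\int_0^t\tilde\beta v$. As $G$ is nondecreasing in $t$, we have $G_s\le G\int_0^t\tilde\beta$. Now integrate in $s$.
\end{proof}

\begin{lemma}[\cite{V}]\label{goursat}
Let $S,T\subset\C$ be star-shaped open sets such that $1+Kzw\neq0$ on $S\times T$, and let $\phi:S\to(\C^N)^k$ be holomorphic. Then the equation
\begin{equation}\label{volterra}
U^+(z,w)=\phi(z)+\int_0^z\!\!\int_0^wq\,AU^+
\end{equation}
has a unique holomorphic solution on $S\times T$.
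\end{lemma}

\begin{proof}
On a product of compact star-shaped sets, the $m$-th power of the integral operator has norm at most $C^m/(m!)^2$. This gives both existence and uniqueness.
\end{proof}

From now on we take
\[
\phi(z)=(\phi_0(z),\dots,\phi_{k-1}(z))=U(z,0)-\tfrac12U(0,0).
\]
Define $U^+$ by \eqref{volterra}, and set $U^-(z,w)=\overline{U^+(\bar w,\bar z)}$. The sum $U^++U^-$ solves \eqref{system} and agrees with $U$ on the lines $z=0$ and $w=0$. By Lemma \ref{wendroff},
\begin{equation}\label{split}
U=U^++U^-,\qquad x=x^++x^-,\qquad\text{where }x^\pm=U_0^\pm.
\end{equation}
An analytic continuation of $\phi$ therefore gives one of $U$, by Lemma \ref{goursat}, and \eqref{system}, \eqref{iso} remain valid for it.

\section{Finite type surfaces of constant curvature in $\R^N$}

Let $\Sigma$ be the set of points $a\in\C\setminus\{0\}$ such that $\phi$ continues analytically along $[0,a)$ but not along $[0,a]$. Each ray from $0$ contains at most one point of $\Sigma$. The aim of this section is the following result.

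\begin{proposition}\label{countable}
The set $\Sigma$ is at most countable. Hence $\phi$ continues analytically along the whole of every ray from $0$, with at most countably many exceptions.
\end{proposition}

All derivatives of $\phi$ may stay bounded as a point of $\Sigma$ is approached. We therefore measure $\phi$ by Taylor polynomials of high degree. For an integer $p\ge0$, let
\[
\mathcal R_p=\C[t]/(t^{p+1}),\qquad \Big\|\sum c_it^i\Big\|=\sum|c_i|.
\]
This norm is submultiplicative. The norm of a vector with entries in $\mathcal R_p$ is the largest norm of an entry. Given also an integer $n\ge1$ and a holomorphic function $f$, put
\[
\widehat f(z)=\sum_{i=0}^p\frac{f^{(i)}(z)}{i!}\Big(\frac tn\Big)^i\in\mathcal R_p .
\]
The map $f\mapsto\widehat f$ respects products and commutes with $\partial_z$. For functions of $(z,w)$ it acts on the variable $z$ only. If $|f|\le B$ on the disc of radius $\rho$ about $z$ and $n\rho\ge2$, then Cauchy's inequalities give
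\begin{equation}\label{cauchy}
\|\widehat f(z)-f(z)\|\le\frac{2B}{n\rho},
\end{equation}
whatever the value of $p$.

Fix $a\in\Sigma$ and set
\[
\Phi=(\Phi_0,\dots,\Phi_{k-1}),\qquad\Phi_j=\phi_j^{(k-j)}.
\]
At a point $z\in[0,a)$, the Taylor series of $\Phi$ has radius of convergence at most $|a-z|$. If $|a-z|<1/n$, it follows that $\|\widehat\Phi(z)\|\to\infty$ as $p\to\infty$. So for each $n$ we can choose $p=p(a,n)$ such that $\|\widehat\Phi\|>n$ somewhere on $[0,a)$. By \eqref{cauchy}, on each compact part of $[0,a)$ the norm $\|\widehat\Phi\|$ is bounded independently of $n$, for $n$ large. Hence, for large $n$, there is a first point $a_n\in[0,a)$ at which the norm equals $n$, and
\begin{equation}\label{first}
\|\widehat\Phi(a_n)\|=n,\qquad\|\widehat\Phi\|\le n\ \text{ on }[0,a_n],\qquad a_n\to a.
\end{equation}
Let
\[
T_a=\{w\in\C:\ 1+Kzw\ne0\text{ for all }z\in[0,a]\},\qquad \ell(z,w)=\frac{w}{1+Kzw}.
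\]
The set $T_a$ is open and star-shaped, and $\ell_w=q$. By Lemma \ref{goursat}, $U^+$ is holomorphic near $[0,a)\times T_a$.

\begin{lemma}\label{asymptotics}
As $n\to\infty$, we have, locally uniformly for $w\in T_a$,
\begin{align}
\partial_z^i\widehat{x^+}(a_n,w)&=o(n),\qquad 0\le i<k,\label{low}\\
\partial_z^k\widehat{x^+}(a_n,w)&=\sum_{j=0}^{k-1}\frac{\ell(a,w)^j}{j!}\,\widehat\Phi_j(a_n)+o(n).\label{top}
\end{align}
\end{lemma}

\begin{proof}
Let $L\subset T_a$ be compact and star-shaped. The estimates below are uniform on $[0,a_n]\times L$.

Given $\varepsilon>0$, split $[0,a_n]$ at distance $\varepsilon$ from $a$. By \eqref{cauchy} and \eqref{first}, $\int_0^{a_n}\|\widehat\Phi\|\,|dz|\le C_\varepsilon+\varepsilon n$ for large $n$. So this integral is $o(n)$. Since $\partial_z^i\widehat\phi(0)=O(1)$ for each fixed $i$, repeated integration gives
\begin{equation}\label{philow}
\partial_z^i\widehat\phi_j=o(n),\qquad i+j<k.
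\end{equation}

Put $V=\widehat{U^+}$, so that $V_{zw}=\widehat q\,AV$. As $q$ is holomorphic near the compact set $[0,a]\times L$, we have $\partial_z^i\widehat q=\partial_z^iq+O(1/n)$ for each fixed $i$. Moreover $V(0,w)=O(1)$ by \eqref{cauchy}, and $V(z,0)=\widehat\phi(z)=o(n)$ by \eqref{philow}. Lemma \ref{wendroff} gives $V=o(n)$.

For $i\ge1$ we have
\begin{equation}\label{transport}
\partial_z^iV_j(z,w)=\partial_z^i\widehat\phi_j(z)+\int_0^w\partial_z^{i-1}\big(\widehat q\,(AV)_j\big)\,dw.
\end{equation}
If also $i+j<k$, then $j\le k-2$ and $(AV)_j=V_{j+1}$. So induction on $i$, using \eqref{philow}, gives
\begin{equation}\label{Vlow}
\partial_z^iV_j=o(n),\qquad i+j<k.
\end{equation}
The case $j=0$ is \eqref{low}.

Now let $Y_j=\partial_z^{k-j}V_j$. From \eqref{transport} and \eqref{Vlow},
\[
Y_{k-1}=\widehat\Phi_{k-1}+o(n),\qquad
Y_j=\widehat\Phi_j+\int_0^w\widehat q\,Y_{j+1}\,dw+o(n)\quad(j\le k-2).
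\]
Since $\widehat\Phi=O(n)$, $\widehat q=\ell_w+O(1/n)$ and $\ell(z,0)=0$, descending induction on $j$ gives
\[
Y_j(z,w)=\sum_{i=0}^{k-1-j}\frac{\ell(z,w)^i}{i!}\,\widehat\Phi_{j+i}(z)+o(n).
\]
Taking $j=0$, $z=a_n$ and using $a_n\to a$, we obtain \eqref{top}.
\end{proof}

By \eqref{first}, there is a linear functional $\xi_n(\sum c_it^i)=\sum\epsilon_ic_i$ on $\mathcal R_{p(a,n)}$, with all $|\epsilon_i|=1$, such that the largest entry of $\xi_n(\widehat\Phi(a_n))$ has modulus $n$. Fix a free ultrafilter on the positive integers, the same for all points of $\Sigma$. Taking limits along it, define
\[
c_j(a)=\lim\frac1n\,\xi_n\big(\widehat\Phi_j(a_n)\big)\in\C^N,\qquad
F_a(w)=\sum_{j=0}^{k-1}\frac{\ell(a,w)^j}{j!}\,c_j(a).
\]
Since $N$ is finite, the vectors $c_j(a)$ exist and are not all zero. As $\ell(a,\cdot)$ is not constant, $F_a$ is a rational map into $\C^N$ which does not vanish identically.

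\begin{lemma}\label{orthogonal}
If $a,b\in\Sigma$ and $a\bar b\notin\R$, then
\[
F_a(\bar b)\cdot\overline{F_b(\bar a)}=0.
\]
\end{lemma}

\begin{proof}
The assumption gives $\bar b\in T_a$ and $\bar a\in T_b$. Hence $x^+$ and $x^-$ are holomorphic near $[0,a)\times[0,\bar b)$, and \eqref{iso} holds there. Applying $\partial_z^{k-1}\partial_w^{k-1}$ to the first equation of \eqref{iso}, we get
\begin{equation}\label{leibniz}
\sum_{i,j=0}^{k-1}\binom{k-1}{i}\binom{k-1}{j}\,
\partial_z^{i+1}\partial_w^jx\cdot\partial_z^{k-1-i}\partial_w^{k-j}x
=2\,\partial_z^{k-1}\partial_w^{k-1}q.
\end{equation}

For $G$ holomorphic near $(a_n,\bar b_n)$, let $[G]$ be the image of the Taylor series of $G(a_n+t/n,\ \bar b_n+s/n)$ in
\[
\C[t,s]/\big(t^{p(a,n)+1},\,s^{p(b,n)+1}\big).
\]
We give this algebra the submultiplicative norm equal to the sum of the moduli of the coefficients.

Lemma \ref{asymptotics} holds uniformly for $w$ in a fixed disc about $\bar b$. Apply Cauchy's inequalities in $w$, which are valid for functions with values in any normed space. For each fixed $j$ they give
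\begin{equation}\label{plus}
[\partial_z^i\partial_w^jx^+]=o(n)\quad(i<k),\qquad[\partial_z^k\partial_w^jx^+]=O(n),
\end{equation}
and, as in \eqref{cauchy},
\begin{equation}\label{plustop}
[\partial_z^kx^+]=\sum_{j=0}^{k-1}\frac{\ell(a,\bar b)^j}{j!}\,\widehat\Phi_j(a_n)+o(n).
\end{equation}
The Taylor coefficients of $x^-$ at $(a_n,\bar b_n)$ are the complex conjugates of those of $x^+$ at $(b_n,\bar a_n)$, with the two variables exchanged. So Lemma \ref{asymptotics} for the point $b$ gives, for each fixed $i$,
\begin{equation}\label{minus}
[\partial_z^i\partial_w^jx^-]=o(n)\quad(j<k),\qquad[\partial_z^i\partial_w^kx^-]=O(n),
\end{equation}
\begin{equation}\label{minustop}
[\partial_w^kx^-]=\overline{\sum_{j=0}^{k-1}\frac{\ell(b,\bar a)^j}{j!}\,\widehat\Phi_j(b_n)}+o(n).
\end{equation}
In \eqref{minustop} the polynomial $\widehat\Phi_j(b_n)$ is written in the variable $s$, and the bar acts on its coefficients.

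By \eqref{plus} and \eqref{minus}, both factors of each term on the left of \eqref{leibniz} are $O(n)$. The first factor is $o(n)$ unless $i=k-1$, and the second is $o(n)$ unless $j=0$. The right side is $O(1)$, since $q$ is holomorphic at $(a,\bar b)$. Therefore $[\partial_z^kx]\cdot[\partial_w^kx]=o(n^2)$. Since $[\partial_z^kx^-]$ and $[\partial_w^kx^+]$ are $o(n)$, we get
\[
[\partial_z^kx^+]\cdot[\partial_w^kx^-]=o(n^2).
\]
Let $\epsilon_i$ and $\epsilon_j'$ be the coefficients of the functionals chosen for $a$ and for $b$. Apply the linear functional $t^is^j\mapsto\epsilon_i\overline{\epsilon_j'}$, which has norm one, divide by $n^2$, and take the limit along the ultrafilter. By \eqref{plustop} and \eqref{minustop}, the result is the stated identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{countable}]
For $a\in\Sigma$, let $d(a)\in\mathbb Z$ be the order of the nonzero rational map $F_a$ at the point $\bar a$. Multiplying $F_a$ by a positive constant does not affect Lemma \ref{orthogonal}. So we may assume that there are a unit vector $v(a)\in\C^N$ and a positive integer $m(a)$ with
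\[
\big|h^{-d(a)}F_a(\bar a+h)-v(a)\big|<\tfrac1{10}\qquad\text{for }0<|h|<1/m(a),
\]
where $|\cdot|$ is the Hermitian norm.

Suppose that $\Sigma$ is uncountable. Then it has an uncountable subset on which $d(a)=d$ and $m(a)=m$ are constant. Passing to a smaller uncountable subset, we may assume that it has diameter less than $1/m$, and that $|v(a)-v|<1/10$ on it for a fixed unit vector $v$. A line through $0$ contains at most two points of $\Sigma$, so the subset contains points $a,b$ with $a\bar b\notin\R$. Put $h=\bar b-\bar a$. The two vectors
\[
h^{-d}F_a(\bar b),\qquad(-h)^{-d}F_b(\bar a)
\]
lie within $1/5$ of $v$. Their Hermitian product is therefore nonzero, which contradicts Lemma \ref{orthogonal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that such an immersion exists. We use the notation of Section 2 with $K=-1$. By Proposition \ref{countable}, after a rotation of the coordinate $z$, the function $\phi$ is holomorphic on a convex neighborhood $S$ of $[0,1]$. Choose $\varepsilon>0$ such that $S$ contains the closed sector
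\[
W=\{re^{i\theta}:\ 0\le r\le1,\ |\theta|\le\varepsilon\}.
\]
Let $S'=S\cap\{|z|<1\}$. By Lemma \ref{goursat} and \eqref{split}, $U$ is holomorphic on the set where $z\in S'$ and $\bar w\in S'$. By \eqref{iso}, $x(z,\bar z)$ is an isometric immersion of $S'$, with the Poincar\'e metric, into $\R^N$. Writing $\delta=1-r^2$, we have on $W\cap S'$
\begin{equation}\label{lengths}
|x_r|=\frac2\delta,\qquad|x_\theta|=\frac{2r}\delta .
\end{equation}
Integrating the first equation along radii gives
\begin{equation}\label{logbound}
|x|\le C\big(1+\log(1/\delta)\big).
\end{equation}

The operator $R=i(z\partial_z-w\partial_w)$ restricts to $\partial_\theta$ on the set $w=\bar z$. It commutes with $\partial_z\partial_w$ and annihilates $q$. Thus $R^mU$ solves \eqref{system} for every $m\ge1$. Its values on the line $w=0$ are $(iz\partial_z)^m\phi(z)$, which are bounded on $W$, and its values on the line $z=0$ are the conjugate ones. For $|z_0|=r<1$,
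\begin{equation}\label{integral}
\iint_{[0,z_0]\times[0,\bar z_0]}|q|\,|dz|\,|dw|
=\int_0^1\!\!\int_0^1\frac{r^2\,ds\,dt}{(1-r^2st)^2}=\log\frac1\delta .
\end{equation}
Let $\mu$ be the operator norm of $A$ on $(\C^N)^k$. Lemma \ref{wendroff}, with $\beta=\mu|q|$, gives
\begin{equation}\label{high}
|\partial_\theta^mx|\le C_m\,\delta^{-\mu}\qquad\text{on }W\cap S',
\end{equation}
with an exponent $\mu$ that does not depend on $m$.

For a smooth map $f$ on $[-\varepsilon,\varepsilon]$, an integer $m\ge2$ and $0<h\le\varepsilon$, Taylor's formula gives the usual interpolation inequality
\[
\sup|f'|\le C_m'\big(h^{-1}\sup|f|+h^{m-1}\sup|f^{(m)}|\big).
\]
We apply it to $f(\theta)=x(re^{i\theta},re^{-i\theta})$, with $m>2\mu+1$, $r$ close to $1$ and $h=\delta^{1/2}$. From \eqref{logbound} and \eqref{high} we get
\[
|x_\theta|=O\big(\delta^{-1/2}\log(1/\delta)\big)\qquad\text{as }r\to1.
\]
This contradicts the second equation of \eqref{lengths}, and Theorem \ref{main} follows. \qed

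\section{Proof of Theorem \ref{poly}}

Here $P(\Delta)=\Delta^k$, so the matrix $A$ is nilpotent. Theorem \ref{main} excludes $K=-1$. Two cases remain.

\medskip
\noindent\textbf{Case A.} $K=1$. By Proposition \ref{countable}, after a rotation, $\phi$ is holomorphic near $[-1,1]$. Then $U$ is holomorphic near $[0,r]\times[0,-r]$ for every $0<r<1$. As in \eqref{integral}, the integral of $|q|$ over this rectangle is $\log(1/\delta)$, where $\delta=1-r^2$. For the norm $\|U\|=\max_j2^j|U_j|$ we have $\|AU\|\le\frac12\|U\|$. The solution $RU$ of \eqref{system} is bounded on the sides $z=0$ and $w=0$, uniformly in $r$. So Lemma \ref{wendroff} gives
\[
|Rx(r,-r)|\le C\delta^{-1/2}.
\]
But \eqref{iso} gives $Rx\cdot Rx=4zwq$, which equals $-4r^2\delta^{-2}$ at $(r,-r)$. Letting $r\to1$, we get a contradiction.

\medskip
\noindent\textbf{Case B.} $K=0$. Now $q=1$. From \eqref{volterra} and \eqref{split},
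\begin{equation}\label{almansi}
x=\sum_{j=0}^{k-1}\Big(\bar z^jf_j(z)+z^j\overline{f_j(z)}\Big)
\end{equation}
with holomorphic germs $f_j$. Thus $x$ has finite separation rank in the sense of \cite{W}. The next step, like Section 3 of \cite{W}, uses the fact that the two sets of variables can be specialized separately.

\begin{lemma}\label{algebraic}
The maps $f_0',f_1,\dots,f_{k-1}$ are algebraic functions of $z$.
\end{lemma}

\begin{proof}
Let $Z$ be the Zariski closure of the holomorphic curve
\[
\gamma(z)=\big(z,\ f_0'(z),\dots,f_{k-1}'(z),\ f_1(z),\dots,f_{k-1}(z)\big).
\]
It is an irreducible affine variety. Denote the coordinates by $z,u_0,\dots,u_{k-1}$, $v_1,\dots,v_{k-1}$, and put
\[
G=\sum_{j=0}^{k-1}\bar z^ju_j,\qquad H=\sum_{j=1}^{k-1}j\bar z^{j-1}v_j .
\]
Along the curve we have $x_z=G+\overline H$. Hence $|G+\overline H|^2=2$ there, which is a polynomial identity $E(\gamma(z),\overline{\gamma(z)})=0$. It implies $E(\gamma(z),\overline{\gamma(z')})=0$ for independent $z,z'$. Taking the Zariski closure in each variable in turn, we find that $|G+\overline H|^2=2$ on all of $Z$.

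On an irreducible component of a fibre $Z\cap\{z=\text{const}\}$, the entries of $G$ and $H$ are regular functions, and $\operatorname{Re}(G+H)$ and $\operatorname{Im}(G-H)$ are bounded. A nonconstant regular function on an irreducible variety omits only finitely many values. So $G$ and $H$ are constant on each such component.

Suppose that $\dim Z\ge2$. Near a smooth point of $Z$ where $dz\ne0$, choose a nonzero holomorphic vector field $X$ with $Xz=0$. Then
\[
\sum\bar z^j\,Xu_j=0,\qquad\sum j\bar z^{j-1}Xv_j=0.
\]
The powers of $\bar z$ are linearly independent over the holomorphic functions. Hence $X$ annihilates every coordinate, which is absurd. So $Z$ is a curve on which $z$ is not constant.
\end{proof}

Continue the $f_j$ along a ray that avoids their finitely many singular points, and expand them in Puiseux series at infinity. The series of $f_0$ may contain a logarithm. After a translation of $x$, formula \eqref{almansi} becomes, for $z=re^{i\theta}$ with $r$ large and $\theta\in\R$,
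\[
x=c\log z+\bar c\log\bar z+\sum_{\alpha,\beta}c_{\alpha\beta}\,z^\alpha\bar z^\beta,\qquad
c_{\beta\alpha}=\overline{c_{\alpha\beta}},\quad c_{00}=0.
\]
The exponents are rational, have a common denominator and are bounded above. Moreover,
\begin{equation}\label{support}
c_{\alpha\beta}\ne0\quad\Longrightarrow\quad\alpha\in\{0,\dots,k-1\}\ \text{ or }\ \beta\in\{0,\dots,k-1\}.
\end{equation}
Let $X_d$ be the finite sum of the terms with $\alpha+\beta=d$, the logarithms being included in $X_0$. The identities \eqref{iso} hold degree by degree. So does the Gauss equation, which in these coordinates reads
\begin{equation}\label{gauss}
|x_{zz}|^2=|x_{z\bar z}|^2 .
\end{equation}

Since $|x_z|^2=2$, the highest degree that occurs is $1$, and $X_1=r\sigma(\theta)$ is itself isometric. Thus $|\sigma|=|\sigma'|=2$. By \eqref{support}, $\sigma$ is a trigonometric polynomial whose frequencies are odd integers. Parseval's identity shows that only the frequencies $\pm1$ occur. Hence $X_1$ is linear.

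Suppose that $x\ne X_1$, and let $d<1$ be the largest degree with $X_d\ne0$. The part of degree $2d-2$ of $x_z\cdot x_z=0$ and the part of degree $2d-4$ of \eqref{gauss} are
\begin{equation}\label{hopf}
2\,\partial_zX_1\cdot\partial_zX_{2d-1}+\partial_zX_d\cdot\partial_zX_d=0,
\end{equation}
\begin{equation}\label{gaussd}
|\partial_z^2X_d|^2=|\partial_z\partial_{\bar z}X_d|^2 .
\end{equation}

\smallskip
\noindent\textbf{Case B.1.} $d\ne0$. By \eqref{support}, $c_{d-1,d}=0$. As $\partial_zX_1$ is constant, the coefficient of $z^{d-2}\bar z^d$ in \eqref{hopf} gives
\[
\sum_{\alpha+\beta=d}\alpha\beta\,|c_{\alpha\beta}|^2=0.
\]
Since $d<1$, \eqref{support} shows that $\alpha\beta\le0$ whenever $c_{\alpha\beta}\ne0$ in this sum. Hence $X_d=c_{d0}z^d+\overline{c_{d0}}\,\bar z^d$. Now \eqref{gaussd} gives $d(d-1)c_{d0}=0$, so $X_d=0$. This is a contradiction.

\smallskip
\noindent\textbf{Case B.2.} $d=0$. Averaging \eqref{gaussd} in $\theta$, we get
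\[
|c|^2+\sum_\alpha\alpha^2(\alpha-1)^2|c_{\alpha,-\alpha}|^2=\sum_\alpha\alpha^4|c_{\alpha,-\alpha}|^2 .
\]
Since $|c_{\alpha,-\alpha}|$ is even in $\alpha$, this reduces to $|c|^2+\sum_\alpha\alpha^2|c_{\alpha,-\alpha}|^2=0$. Again $X_0=0$, a contradiction.

\smallskip
Therefore $x=X_1$, and by analytic continuation the original germ of $x$ is affine. The base point was arbitrary, so the surface is totally geodesic. This proves Theorem \ref{poly}. \qed

\end{document}
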